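\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Signature asymptotics, order statistics, and Brownian motion at Poisson times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The signature of a path is the sequence of its iterated integrals, and the size of its high-order terms reflects the geometry of the path. For a smooth curve of unit length, Hambly and Lyons showed that $n!$ times the Hilbert-Schmidt norm of the $n$th term converges to a limit expressed through the curvature and a Brownian bridge. Cass, Messadene and Turner extended this to a class of $C^2$ curves by means of limit theorems for Wasserstein distances. In this article, we give a short and self-contained proof which applies to every $C^2$ unit-speed curve. We build two independent samples of order statistics from a Brownian path, in such a way that their difference is given by an exact formula. The theorem then reduces to the convergence of a Riemann sum. No central limit theorem, weak convergence or optimal transport is used. We conclude by showing that square-integrable curvature is enough.
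\end{abstract}

\section{Introduction}

\subsection{Previous work}

The response of a controlled differential equation to a driving path can be expanded in the iterated integrals of that path, which makes these integrals a natural description of it. For a continuously differentiable path $\gamma:[0,1]\to\R^d$, the \textbf{signature} is the sequence $S(\gamma)=(1,S(\gamma)^1,S(\gamma)^2,\dots)$ with terms
\begin{equation}\label{eq:signature}
S(\gamma)^n:=\int_{\Delta_n}\gamma'_{t_1}\otimes\dots\otimes\gamma'_{t_n}\,dt_1\cdots dt_n,
\qquad \Delta_n:=\{0<t_1<\dots<t_n<1\}.
\end{equation}
We measure these tensors in the \textbf{Hilbert-Schmidt norm} $\norm{\cdot}$, which comes from the inner product $\langle a_1\otimes\dots\otimes a_n,b_1\otimes\dots\otimes b_n\rangle=\prod_i\langle a_i,b_i\rangle$. The path has \textbf{unit speed} if $|\gamma'_t|=1$ for all $t$.

Hambly and Lyons \cite{HL} proved that the signature determines a path of bounded variation up to tree-like equivalence. They also showed that $(n!\norm{S(\gamma)^n})^{1/n}$ recovers the length of a sufficiently regular curve. The corresponding statement for all tree-reduced paths was conjectured in \cite{CLN} and established for a class of planar paths in \cite{BG}. A proof in general is given in the recent preprint \cite{Medwed}.

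Finer information appears if the $n$th root is not taken. Let $B$ be a standard Brownian bridge on $[0,1]$. For unit-speed paths of class $C^3$, it is shown in \cite{HL} that $n!\norm{S(\gamma)^n}$ converges to the \textbf{Hambly-Lyons limit}
\begin{equation}\label{eq:c}
c(\gamma):=\E\left[\exp\left(-\int_0^1 B_s^2\,|\gamma''_s|^2\,ds\right)\right]^{1/2}.
\end{equation}
(In \cite{HL}, the factor $-|\gamma''|^2$ is written as $\langle\gamma',\gamma'''\rangle$.) The starting point is a formula for the squared norm in terms of two independent samples of uniform order statistics, and the bridge describes the fluctuations of these samples.

Cass, Messadene and Turner \cite{CMT} obtained the same limit for $C^2$ unit-speed paths whose curvature $|\gamma''|$ is nowhere zero and has a bounded derivative. They solve a differential equation to associate a probability measure with $\gamma$, and they verify for this measure the hypotheses of a limit theorem of del Barrio, Gin\'e and Utzet \cite{BGU} on quantile processes. They then bound the signature from above and from below by infinite series of Wasserstein distances, and control the errors with estimates of Bobkov and Ledoux \cite{BL}.

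\subsection{Contributions}

We give an elementary proof of the main theorem of \cite{CMT}. The additional assumptions on the curvature are never needed, so we obtain it in the following stronger form.

\begin{maintheorem}[Generalised Hambly-Lyons Limit Theorem]
For every unit-speed path $\gamma:[0,1]\to\R^d$ of class $C^2$,
\[
\lim_{n\to\infty}n!\norm{S(\gamma)^n}=\E\left[\exp\left(-\int_0^1 B_s^2\,|\gamma''_s|^2\,ds\right)\right]^{1/2}.
\]
\end{maintheorem}

The simplification comes from the fact that only the \emph{difference} of the two samples has to be compared with a Brownian bridge, and the difference is easier to handle than either sample. Uniform order statistics are normalised sums of exponential variables. The difference of two such sums has Laplace increments, so it is exactly a Brownian motion observed at independent Poisson times. We therefore start from the Brownian motion and construct the samples from it. The random variable whose mean is $(n!)^2\norm{S(\gamma)^n}^2$ then converges almost surely, because Brownian paths are continuous. Since this variable is bounded by one, the theorem follows. The only probabilistic limit theorem involved is a law of large numbers, which we prove by a moment bound.

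The ingredients have the following origins. Lemma \ref{lem:norm} is due to Hambly and Lyons \cite[Lemma 3.9]{HL}, as is the idea of passing from it to a Brownian bridge. Writing its factors in terms of squared distances and taking logarithms is done in \cite{CMT}. The facts in Lemma \ref{lem:exp} are classical. Brillinger \cite{Brillinger} coupled a single uniform sample to a bridge by embedding exponential sums in Brownian motion. The embedding of the Laplace walk at Poisson times is well known, see \cite{NP,PT}, and see \cite{Pitman} for related identities at uniform times. Our contribution is to combine these facts into the explicit two-sample coupling of Proposition \ref{prop:coupling}, which takes the place of all the empirical process theory.

Section \ref{sec:coupling} constructs the coupling and Section \ref{sec:signature} deduces the theorem. None of the results cited above is assumed.

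\section{Order statistics and the Brownian bridge}\label{sec:coupling}

The path $\gamma$ plays no part in this section. We first record three properties of exponential variables and then use them to build the two samples.

\subsection{Exponential walks}

\begin{definition}[Exponential walks and uniform order statistics]
An \textbf{exponential walk} is the sequence $(T_i)_{i\ge1}$ of partial sums of independent exponential variables of mean one; we set $T_0=0$. A sample of $n$ \textbf{uniform order statistics} is a random vector distributed uniformly on $\Delta_n$.
\end{definition}

We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. The \textbf{Laplace law} has density $\frac12e^{-|x|}$ on $\R$ and characteristic function $(1+\theta^2)^{-1}$.

\begin{lemma}[Properties of exponential variables]\label{lem:exp}
\leavevmode
\begin{itemize}
\item[(i)] If $T$ is an exponential walk, then $(T_i/T_{n+1})_{1\le i\le n}$ is a sample of uniform order statistics.
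\item[(ii)] Let $D$ have the Laplace law and let $M$ be an independent exponential variable of mean $\frac12$. Then $M+D^+$ and $M+D^-$ are independent exponential variables of mean one.
\item[(iii)] Let $T^1,T^2,\dots$ be exponential walks on one probability space, with any dependence between them. Then $\max_{i\le n+1}|T^n_i-i|/n\to0$ almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The vector $(T_1,\dots,T_{n+1})$ has density $e^{-t_{n+1}}$ on $\{0<t_1<\dots<t_{n+1}\}$. Substituting $t_i=u_it_{n+1}$ for $i\le n$ gives the density $t_{n+1}^ne^{-t_{n+1}}$ on $\Delta_n\times(0,\infty)$, which does not depend on $u$.

(ii) The map $(m,\delta)\mapsto(x,y)=(m+\delta^+,m+\delta^-)$ is an area-preserving bijection from $(0,\infty)\times\R$ onto $(0,\infty)^2$, and $2e^{-2m}\cdot\frac12e^{-|\delta|}=e^{-x-y}$.

(iii) Expand $\E(T^n_i-i)^6$ in the centred steps of the walk. A term vanishes if some step occurs in it exactly once. The remaining terms involve at most three distinct steps, so $\E(T^n_i-i)^6\le Ci^3$ for an absolute constant $C$. Hence
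\[
\E\sum_{n\ge1}\max_{i\le n+1}\left|\frac{T^n_i-i}{n}\right|^6\le\sum_{n\ge1}\frac{C(n+1)^4}{n^6}<\infty .
\]
The series on the left therefore converges almost surely, and its terms tend to zero.
\end{proof}

\subsection{Construction of the coupling}

From now on, the symbols $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$ at a fixed outcome, and they are \emph{uniform in the index $i$}.

\begin{proposition}[Two samples from one Brownian path]\label{prop:coupling}
There is a probability space carrying a Brownian bridge $B$ and, for each $n$, two independent samples $U=U^n$ and $V=V^n$ of $n$ uniform order statistics, such that almost surely, for $1\le i\le n$,
\begin{equation}\label{eq:coupling}
U_i=\frac in+o(1),\qquad V_i=\frac in+o(1),\qquad \sqrt{\frac n2}\,(U_i-V_i)=B_{i/n}+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Take a standard Brownian motion $W$, an exponential walk $\tau$, and exponential variables $M_1,M_2,\dots$ of mean $\frac12$, all independent. Let $B_t:=W_t-tW_1$. For each $n$, define
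\[
D_j:=\sqrt{2n}\,\big(W_{\tau_j/n}-W_{\tau_{j-1}/n}\big),\qquad
X_i:=\sum_{j\le i}(M_j+D_j^+),\qquad Y_i:=\sum_{j\le i}(M_j+D_j^-).
\]
Given $\tau$, the $D_j$ are independent centred Gaussian variables with variances $2(\tau_j-\tau_{j-1})$. The characteristic function of $(D_1,\dots,D_k)$ is thus
\[
\E\prod_{j\le k}e^{-\theta_j^2(\tau_j-\tau_{j-1})}=\prod_{j\le k}\frac1{1+\theta_j^2}.
\]
So the $D_j$ are independent Laplace variables, and they are independent of the $M_j$. By Lemma \ref{lem:exp}(ii), $X$ and $Y$ are independent exponential walks. By Lemma \ref{lem:exp}(i),
\[
U_i:=X_i/X_{n+1},\qquad V_i:=Y_i/Y_{n+1},\qquad 1\le i\le n,
\]
are independent samples of uniform order statistics.

By construction $X_i-Y_i=\sqrt{2n}\,W_{\tau_i/n}$. Since $X_{n+1}(U_i-V_i)=(X_i-Y_i)-V_i(X_{n+1}-Y_{n+1})$, we obtain the exact formula
\begin{equation}\label{eq:exact}
\sqrt{\frac n2}\,(U_i-V_i)=\frac{n}{X_{n+1}}\Big(W_{\tau_i/n}-V_i\,W_{\tau_{n+1}/n}\Big).
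\end{equation}
By Lemma \ref{lem:exp}(iii), almost surely each of $X_i/n$, $Y_i/n$ and $\tau_i/n$ equals $i/n+o(1)$ for $i\le n+1$. This gives the first two claims in \eqref{eq:coupling}. As $W$ is bounded and uniformly continuous on $[0,2]$, it also shows that the right-hand side of \eqref{eq:exact} equals $W_{i/n}-\frac inW_1+o(1)$, which is the third claim.
\end{proof}

\section{Signature projections and the Hambly-Lyons limit}\label{sec:signature}

We now return to the path. Section \ref{sub:norm} expresses the signature norm through the two samples, and Section \ref{sub:main} passes to the limit. Section \ref{sub:L2} is a supplement on less regular paths, and the main theorem does not depend on it. Throughout, $B$, $U$ and $V$ are as in Proposition \ref{prop:coupling}.

\subsection{A probabilistic expression for the signature norm}\label{sub:norm}

\begin{lemma}[Hambly and Lyons \cite{HL}]\label{lem:norm}
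Let $\gamma:[0,1]\to\R^d$ be a unit-speed path of class $C^1$, and put
\[
x_i:=\tfrac12\big|\gamma'_{U_i}-\gamma'_{V_i}\big|^2,\qquad \Pi_n:=\prod_{i=1}^n(1-x_i).
\]
Then $|\Pi_n|\le1$ and $(n!)^2\norm{S(\gamma)^n}^2=\E[\Pi_n]$.
\end{lemma}

\begin{proof}
The simplex $\Delta_n$ has volume $1/n!$, so \eqref{eq:signature} says that $n!S(\gamma)^n=\E[\gamma'_{U_1}\otimes\dots\otimes\gamma'_{U_n}]$, and likewise with $V$ in place of $U$. Taking the inner product of these two expressions and using independence gives
\[
(n!)^2\norm{S(\gamma)^n}^2=\E\prod_{i=1}^n\langle\gamma'_{U_i},\gamma'_{V_i}\rangle .
\]
The tangents are unit vectors, so $\langle\gamma'_{U_i},\gamma'_{V_i}\rangle=1-x_i$ and this number lies in $[-1,1]$.
\end{proof}

\subsection{Proving the generalised Hambly-Lyons Limit Theorem}\label{sub:main}

\begin{theorem}[Generalised Hambly-Lyons Limit Theorem]\label{thm:main}
For every unit-speed path $\gamma:[0,1]\to\R^d$ of class $C^2$,
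\[
\lim_{n\to\infty}n!\norm{S(\gamma)^n}=\E\left[\exp\left(-\int_0^1 B_s^2\,|\gamma''_s|^2\,ds\right)\right]^{1/2}.
\]
\end{theorem}

\begin{proof}
Fix an outcome for which $B$ is continuous and \eqref{eq:coupling} holds. Since $\gamma''$ is uniformly continuous,
\[
\gamma'_{U_i}-\gamma'_{V_i}=\int_{V_i}^{U_i}\gamma''_s\,ds=(U_i-V_i)\big(\gamma''_{i/n}+o(1)\big).
\]
As $B$ and $\gamma''$ are bounded, the last claim in \eqref{eq:coupling} now gives
\begin{equation}\label{eq:xi}
x_i=\frac1n\Big(B_{i/n}^2\,|\gamma''_{i/n}|^2+o(1)\Big).
\end{equation}
In particular $x_i=O(1/n)$. For large $n$, all factors of $\Pi_n$ are therefore positive and $\log(1-x_i)=-x_i+O(n^{-2})$. Summing over $i$ produces a Riemann sum of a continuous function:
\[
\log\Pi_n=-\frac1n\sum_{i=1}^nB_{i/n}^2\,|\gamma''_{i/n}|^2+o(1)\longrightarrow-\int_0^1B_s^2\,|\gamma''_s|^2\,ds .
\]
This holds almost surely, and $|\Pi_n|\le1$. By Lemma \ref{lem:norm} and bounded convergence, $(n!)^2\norm{S(\gamma)^n}^2=\E[\Pi_n]\to c(\gamma)^2$.
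\end{proof}

\subsection{Allowing square-integrable curvature}\label{sub:L2}

The continuity of $\gamma''$ can be removed by approximation. Let $H^1$ be the space of absolutely continuous functions $h:[0,1]\to\R^d$ with $h'\in L^2$. For $h\in H^1$, put
\[
Q_n(h):=\frac12\sum_{i=1}^n|h_{U_i}-h_{V_i}|^2,\qquad Q(h):=\int_0^1B_s^2\,|h'_s|^2\,ds .
\]
We need one estimate. It is the Poincar\'e inequality for beta distributions, which is used in a similar way in \cite{BL}, and we include its proof.

\begin{lemma}[A bound uniform in $n$]\label{lem:poincare}
For every $h\in H^1$, both $\E[Q_n(h)]$ and $\E[Q(h)]$ are at most $\frac14\norm{h'}_{L^2}^2$.
\end{lemma}

\begin{proof}
The bound for $Q$ follows from $\E[B_s^2]=s(1-s)\le\frac14$. The variables $U_i$ and $V_i$ are independent, with density $p_i(s)=n\binom{n-1}{i-1}s^{i-1}(1-s)^{n-i}$ and mean $i/(n+1)$. By symmetry and the Cauchy-Schwarz inequality,
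\[
\frac12\E|h_{U_i}-h_{V_i}|^2\le\int_0^1|h'_s|^2\;\E\big[(V_i-U_i)\id_{\{U_i<s<V_i\}}\big]\,ds .
\]
Symmetry also gives $\E[(V_i-U_i)\id_{\{U_i<s,\,V_i<s\}}]=0$. The inner expectation therefore equals
\[
\E\big[(V_i-U_i)\id_{\{U_i<s\}}\big]=\int_0^s\Big(\frac i{n+1}-u\Big)p_i(u)\,du=\frac{s(1-s)\,p_i(s)}{n+1},
\]
where the last equality is checked by differentiating in $s$. Summing over $i$ and using $\sum_ip_i=n$ completes the proof.
\end{proof}

\begin{proposition}[Square-integrable curvature]\label{prop:L2}
The conclusion of Theorem \ref{thm:main} holds for every unit-speed path of class $C^1$ with $\gamma'\in H^1$.
\end{proposition}

\begin{proof}
Write $h=\gamma'$. Given $\varepsilon>0$, choose $g$ of class $C^1$ with $\norm{h'-g'}_{L^2}\le\varepsilon$. The derivation of \eqref{eq:xi} did not use unit speed, so it applies with $g$ in place of $\gamma'$ and shows that $Q_n(g)\to Q(g)$ almost surely. Since $Q_n^{1/2}$ and $Q^{1/2}$ are seminorms,
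\[
\big|Q_n(h)^{1/2}-Q(h)^{1/2}\big|\le\big|Q_n(g)^{1/2}-Q(g)^{1/2}\big|+Q_n(h-g)^{1/2}+Q(h-g)^{1/2}.
\]
By Lemma \ref{lem:poincare}, each of the last two terms has mean at most $\varepsilon/2$. As $\varepsilon$ is arbitrary, $\sum_ix_i=Q_n(h)\to Q(h)$ in probability.

By \eqref{eq:coupling} and the uniform continuity of $\gamma'$, we have $\max_ix_i\to0$ almost surely. Once this maximum is at most $\frac12$,
\[
\big|\log\Pi_n+Q_n(h)\big|\le\sum_ix_i^2\le Q_n(h)\max_ix_i .
\]
Hence $\Pi_n\to e^{-Q(h)}$ in probability, and Lemma \ref{lem:norm} and bounded convergence apply as before.
\end{proof}

\begin{example}[A straight segment followed by a bend]
Let $\gamma'_s=(\cos\vartheta_s,\sin\vartheta_s)$, where $\vartheta_s=((s-\frac12)^+)^\alpha$ and $\frac12<\alpha\le2$. This path is not $C^3$ and its curvature vanishes on $[0,\frac12)$, so it satisfies the hypotheses of neither of the earlier limit theorems. Theorem \ref{thm:main} covers $\alpha>1$, and Proposition \ref{prop:L2} covers the remaining values. In all cases,
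\[
\lim_{n\to\infty}n!\norm{S(\gamma)^n}=\E\left[\exp\left(-\alpha^2\int_{1/2}^1\big(s-\tfrac12\big)^{2\alpha-2}B_s^2\,ds\right)\right]^{1/2}.
\]
\end{example}

\end{document}
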